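\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\n}{\mf{n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varpi}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Classically irreducible representations]
{Classically irreducible representations of Yangians and quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Yangian; quantum affine algebra; evaluation module; $q$-oscillator representation}

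\begin{abstract}
We determine when an irreducible highest weight module $L(\la)$ over a complex simple Lie algebra extends to the Yangian, for every type and every complex weight $\la$. The answer is given by explicit equations of degree at most four in $\la$, indexed by the positive roots. An extension is unique up to a sign and a shift of the spectral parameter. The same criterion holds for untwisted quantum affine algebras. We list all the finite-dimensional solutions, and obtain analogues of the higher level $q$-oscillator representations in every exceptional type.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra, $Y(\g)$ its Yangian and $U_q(\widehat\g)$ its untwisted quantum affine algebra without derivation. A module over $Y(\g)$ or $U_q(\widehat\g)$ is called classically irreducible if it is irreducible over $\g$ or $U_q(\g)$. In type $A$, the evaluation homomorphism makes every irreducible $\g$-module into such a module. In the other types there is no evaluation homomorphism, and one has to ask which irreducible $\g$-modules extend to $Y(\g)$.

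This problem is as old as the Yangian. Let $[\theta]_r$ be the coefficient of the simple root $\al_r$ in the highest root $\theta$. Drinfeld \cite[Theorem 7]{D85} showed that the finite-dimensional module $L(k\vp_r)$ extends if
\begin{equation}\label{eq:Drinfeld}
[\theta]_r=1,\qquad\text{or}\qquad k=1\ \text{ and }\ [\theta]_r=(\theta,\theta)/(\al_r,\al_r).
\end{equation}
The failure of extension for most weights led to the theory of minimal affinizations \cite{Ch95,CP96,MY}. In four-dimensional Chern--Simons theory it appears as an anomaly of Wilson lines \cite{CWY}.

There are also infinite-dimensional modules which extend. Kwon and Okado \cite{KO} fused $s$ copies of the $q$-oscillator representation of $U_q(C_n^{(1)})$, and proved that the resulting module $\mathcal W_+^{(s)}$, of highest weight $-\frac s2\vp_n$, is classically irreducible. They noted with surprise that its partner under super duality, a Kirillov--Reshetikhin module of type $D_n^{(1)}$, has the same property. This correspondence is developed further in \cite{KLO,KLO2}. Other examples come from multiplicity-free modules \cite{Liu}, and from Lax operators of degree at most two in classical types \cite{R,KK,FKT}. As far as we know, no criterion for an arbitrary highest weight was available outside type $A$.

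In this paper we give such a criterion, uniformly in all types. To $\la\in\h^*$ we attach, for each positive root $\al=\sum_i[\al]_i\al_i$, an explicit cubic polynomial $\Theta(\al)$ and an explicit quartic polynomial $Q(\al)$ in $\la_i=(\la,\al_i)$. To two nodes $i,k$ we attach an affine function $\delta_{ik}$ of $\la$. They are defined in \eqref{eq:Theta}, \eqref{eq:Q} and \eqref{eq:delta}. Our main result (Theorem \ref{thm:main}) is that {\em $L(\la)$ extends to $Y(\g)$ if and only if one of the following holds:
\begin{itemize}
\item[(I)] $\Theta(\al)=0$ for all positive roots $\al$;
\item[(II)] there is a non-constant function $a$ on $\{\,i\,|\,\la_i\ne0\,\}$ with $a_i-a_k=\pm\frac12\delta_{ik}$ for all $i\neq k$, and
\begin{equation}\label{eq:quartic}
Q(\al)=3\sum_{i<k}[\al]_i[\al]_k\,\la_i\la_k\,\delta_{ik}^2\qquad\text{for all positive roots $\al$}.
\end{equation}
\end{itemize}}
\noindent The same conditions decide whether the irreducible $U_q(\g)$-module of highest weight $q^\la$ extends to $U_q(\widehat\g)$ (Theorem \ref{thm:quantum}).

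\begin{table}[h]
\begin{tabular}{c|l||c|l}
$A_n$ & all & $E_6$ & $k\vp_1+l\vp_6$\\
$B_n$ & $k\vp_1$,\ \ $k\vp_1+\vp_n$ & $E_7$ & $k\vp_7$\\
$C_n$ & $k\vp_n$,\ \ $\vp_r+k\vp_n$ $(r<n)$ & $E_8$ & $0$\\
$D_n$ & $k\vp_i+l\vp_j$ $(i,j\in\{1,n-1,n\})$ & $F_4$ & $0$,\ \ $\vp_4$\\
 & & $G_2$ & $0$,\ \ $\vp_1$
\end{tabular}
\medskip
\caption{The finite-dimensional $L(\la)$ which extend ($k,l\in\Z_{\ge0}$)}
\label{tab:finite}
\end{table}

For dominant integral weights the solutions are listed in Table \ref{tab:finite}. Much of this table for the classical types and $G_2$ can also be read off from the known structure of minimal affinizations (see \cite{Ch95,N,LN}). The module $\mathcal W^{(s)}_+$ and its super dual are both instances of the simplest case of (I). Among the other solutions are $-5\theta$ and $-9\theta$ in type $E_8$, and the whole line $-3\vp_1+\C\vp_7$ in type $E_7$. In type $G_2$ there are exactly nine solutions. We do not treat twisted types, superalgebras, or quantum highest weights which are not of the form $q^\la$.

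Condition (I) makes explicit Drinfeld's idea of letting the generators $J(x)$ act by zero. Equation \eqref{eq:quartic} comes from the fact that the Casimir element of $\g$ must act by a scalar, through a computation like the proof of Freudenthal's formula. The main difficulty is sufficiency. The Casimir element cannot distinguish $L(\la)$ from $L(\la-\al)$ when $(\la+\rho,\al^\vee)=1$, and \eqref{eq:quartic} alone is indeed not sufficient (Example \ref{ex:C2}). We prove that under \eqref{eq:quartic} an extra composition factor forces all the spectral parameters $a_i$ to coincide.

Section \ref{sec:Yangian} recalls the Yangian. In Section \ref{sec:equations} we derive the equations, and in Section \ref{sec:main} we prove the criterion. Section \ref{sec:solutions} contains the explicit solutions, and Section \ref{sec:quantum} deals with quantum affine algebras. Appendices \ref{app:cubic} and \ref{app:roots} contain the computation of $\Theta$ and a lemma on root systems.

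\section{Yangians}\label{sec:Yangian}

\subsection{Notations}
We assume that $\g=\n^-\oplus\h\oplus\n^+$ has rank $n\ge2$, since every module extends for $\mf{sl}_2$. Let $I=\{1,\dots,n\}$ be numbered as in Bourbaki, and let $\Delta^+$ be the set of positive roots with the usual partial order. We identify $\h$ with $\h^*$ by the invariant form with $(\theta,\theta)=2$. Choose root vectors $e_\al,f_\al$ $(\al\in\Delta^+)$ such that $(e_\al,f_\al)=1$ and $e_\al\leftrightarrow f_\al$ extends to an anti-automorphism $\eta$ of $\g$ fixing $\h$. Put $e_i=e_{\al_i}$ and $f_i=f_{\al_i}$. For dual bases $\{x_a\}$, $\{x^a\}$ of $\g$, put $C=\sum x_ax^a$ and $\Omega=\sum x_a\ot x^a$.

If $\be,\ga,\be+\ga\in\Delta^+$, define $c_{\be\ga}$ by $[e_\be,e_\ga]=\pm\sqrt{c_{\be\ga}}\,e_{\be+\ga}$. We have $c_{\be\ga}=1$ unless all three roots are short, in which case $c_{\be\ga}=\frac12$ for $C_n,F_4$ and $c_{\be\ga}=\frac43$ for $G_2$. Let $D(\al)$ be the set of unordered pairs $\{\be,\ga\}\subset\Delta^+$ with $\be+\ga=\al$. For a function $g$ on $\Delta^+$, set
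\[
(\partial g)(\al)=\sum_{\{\be,\ga\}\in D(\al)}c_{\be\ga}\big(g(\al)-g(\be)-g(\ga)\big).
\]
Let $\supp\al=\{\,i\,|\,[\al]_i\ne0\,\}$. We call $\al$ {\em thin} if $[\al]_i\le1$ for all $i$.

A subset $K\subset I$ defines a $\Z^K$-grading of $\g$, in which $e_\al$ has degree $([\al]_i)_{i\in K}$. We use two theorems of Kostant \cite{Ko}. A non-zero component $\g_m$ with $m\neq0$ is an irreducible $\g_0$-module. If $m,m',m+m'$ are non-zero degrees occurring in $\g$, then $[\g_m,\g_{m'}]=\g_{m+m'}$.

\subsection{The Yangian $Y(\g)$}
The Yangian $Y=Y(\g)$ is generated by $U(\g)$ and elements $J(x)$, linear in $x\in\g$, subject to $[x,J(y)]=J([x,y])$ and
\begin{equation}\label{eq:relation}
\sum_{\rm cyclic}[J(x),J([y,z])]=\sum_{a,b,c}\big([x,x_a],[[y,x_b],[z,x_c]]\big)\{x^a,x^b,x^c\},
\end{equation}
where $\{\ ,\ ,\ \}$ is $\frac1{24}$ times the sum of the six products \cite{D85}. The coproduct of $J(x)$ is $J(x)\ot1+1\ot J(x)+\frac12[x\ot1,\Omega]$. For $c\in\C$, the maps $J(x)\mapsto\pm J(x)+cx$ define automorphisms of $Y$ fixing $\g$. Put
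\begin{gather*}
\Omega^3(x,y)=\sum_{a,b,c}\big([x_a,[x_b,[x_c,x]]],y\big)x^ax^bx^c,\\
\Phi(x,y)=-\tfrac1{24}\big(\Omega^3(x,y)-\Omega^3(y,x)\big)\in U(\g).
\end{gather*}

\begin{lem}
There is a $\g$-linear map $J_2:\g\to Y$ such that
\begin{equation}\label{eq:JJ}
[J(x),J(y)]=J_2([x,y])+\Phi(x,y)\qquad(x,y\in\g).
\end{equation}
\end{lem}
\begin{proof}
Let $X$ be the kernel of the bracket $\Lambda^2\g\to\g$. It is spanned by the cyclic sums of $x\wedge[y,z]$. For $d=\ad\xi$ $(\xi\in\g)$, the invariance of the form gives $\sum_{\rm cyclic}(d^3x,[y,z])=3(dx,[dy,dz])$. Hence $\sum_{\rm cyclic}\Phi(x,[y,z])$ and the right-hand side of \eqref{eq:relation} have the same symbol. So $x\wedge y\mapsto[J(x),J(y)]-\Phi(x,y)$ sends $X$ into the part of $U(\g)$ of degree at most two. The highest weights of $X$ are the $2\theta-\al_i$ with $(\theta,\al_i)\neq0$, and they are not highest weights of $\C\oplus\g\oplus S^2\g$. Thus the map vanishes on $X$.
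\end{proof}

\subsection{The modules $L(\la,a)$}\label{subsec:modules}
For $\la\in\h^*$, put $\la_\al=(\la,\al)$, $\la_i=(\la,\al_i)$ and $I_\la=\{\,i\,|\,\la_i\ne0\,\}$. Given $a=(a_i)\in\C^{I_\la}$, define $\nu\in\h^*$ by $(\nu,\al_i)=a_i\la_i$. Here and below, a term containing $\la_i$ is zero if $i\notin I_\la$.

Let $x^\pm_{i,r},\xi_{i,r}$ be the Drinfeld generators of $Y$ (see \cite[Chapter 12]{CP} and \cite{GRW}). For $r=0$ they are $e_i,f_i,\al_i$. For $r=1$ they agree with $J(e_i),J(f_i),J(\al_i)$ modulo $U(\g)$, and more precisely
\[
J(\al_i)=\xi_{i,1}+\tfrac14\sum_{\al\in\Delta^+}(\al,\al_i)(e_\al f_\al+f_\al e_\al)-\tfrac12\xi_{i,0}^2 .
\]
Let $L(\la,a)$ be the irreducible $Y$-module with a highest weight vector $v$ such that
\begin{equation}\label{eq:hw}
\Big(1+\sum_{r\ge0}\xi_{i,r}u^{-r-1}\Big)v=\frac{u+h^\vee/4-a_i+\la_i/2}{u+h^\vee/4-a_i-\la_i/2}\,v,
\end{equation}
where $h^\vee$ is the dual Coxeter number and the fraction is $1$ for $i\notin I_\la$. Its weight spaces are finite-dimensional, and
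\[
J(\n^+)v=0,\qquad J(h)v=(\nu,h)v\ \ (h\in\h),\qquad J(f_i)v=a_if_iv\ \ (i\in I_\la),
\]
while $f_iv=J(f_i)v=0$ for $i\notin I_\la$. Every extension of $L(\la)$ to $Y$ is of this form, since $\dim L(\la)_{\la-\al_i}$ is $1$ for $i\in I_\la$ and $0$ otherwise. The automorphisms above change $a$ into $\pm a+c$.

The module $L(\la,a)$ has a non-degenerate symmetric bilinear form with $\langle v,v\rangle=1$, for which $x$ and $J(x)$ are adjoint to $\eta(x)$ and $J(\eta(x))$. Moreover, $x^-_{i,r+1}$ is a multiple of $[\xi_{i,1}-\frac12\xi_{i,0}^2,x^-_{i,r}]$. Hence $L(\la,a)$ is generated from $v$ by $\n^-$, $J(\h)$ and the weight zero part $U(\g)_0$ of $U(\g)$.

\section{Cubic and quartic equations}\label{sec:equations}

In this section and the next, we fix $L=L(\la,a)$ and put
\[
u_\al=J(f_\al)v,\qquad N(\al)=\langle u_\al,u_\al\rangle,\qquad C_\la=C-(\la,\la+2\rho).
\]

\subsection{The polynomials $\Theta$ and $Q$}
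For $\al\in\Delta^+$, set
\[
\tau(\al)=\sum_{\be,\ \al+\be\in\Delta^+}c_{\al\be}\la_\be,\qquad
\sigma(\al)=\sum_{\be\in\Delta^+}(\al,\be)^2\la_\be,
\]
and define
\begin{gather}
\begin{split}
\widetilde\Theta(\al)&=\la_\al^3+3\sum_{\{\be,\ga\}\in D(\al)}c_{\be\ga}\la_\be\la_\ga+(\partial\tau)(\al)-\tfrac12\sigma(\al),\\
\Theta(\al)&=\widetilde\Theta(\al)-\sum_i[\al]_i\widetilde\Theta(\al_i),
\end{split}\label{eq:Theta}\\
Q(\al)=\la_\al\Theta(\al)+(\partial\Theta)(\al).\label{eq:Q}
\end{gather}

\begin{prop}\label{prop:norm}
We have $N(\al)=\sum_i[\al]_ia_i^2\la_i-\frac1{12}\Theta(\al)$.
\end{prop}
\begin{proof}
By \eqref{eq:JJ}, $N(\al)=\langle v,J_2(\al)v\rangle+\langle v,\Phi(e_\al,f_\al)v\rangle$. The first term is linear in $\al$. We show in Appendix \ref{app:cubic} that the second is $-\frac1{12}\widetilde\Theta(\al)$ up to a linear function of $\al$. The linear function is then determined by $N(\al_i)=a_i^2\la_i$.
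\end{proof}

\begin{prop}\label{prop:Casimir}
We have $\langle u_\al,C_\la u_\al\rangle=-2E(\al)$, where
\[
E(\al)=\sum_{i<k}[\al]_i[\al]_k\la_i\la_k(a_i-a_k)^2-\tfrac1{12}Q(\al).
\]
\end{prop}
\begin{proof}
On $L_{\la-\al}$, we have $C_\la=(\al,\al)-2(\la+\rho,\al)+2\sum_\be f_\be e_\be$. The vector $e_\be u_\al=J([e_\be,f_\al])v$ is $(\nu,\al)v$ if $\be=\al$, is $\pm\sqrt{c_{\be\ga}}\,u_\ga$ if $\{\be,\ga\}\in D(\al)$, and is zero otherwise. Hence $-\frac12\langle u_\al,C_\la u_\al\rangle$ equals
\[
\big((\la+\rho,\al)-\tfrac12(\al,\al)\big)N(\al)-\sum_{D(\al)}c_{\be\ga}\big(N(\be)+N(\ga)\big)-(\nu,\al)^2 .
\]
The same computation for $f_\al v$, which is killed by $C_\la$, gives $(\rho,\al)-\frac12(\al,\al)=\sum_{D(\al)}c_{\be\ga}$. So the above expression is $\la_\al N(\al)+(\partial N)(\al)-(\nu,\al)^2$. Now apply Proposition \ref{prop:norm} and Lagrange's identity, noting that $\partial$ kills linear functions.
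\end{proof}

\begin{lem}\label{lem:degree}
The numbers $\Theta(\al)$ and $Q(\al)$ depend on $\al$ only through $([\al]_i)_{i\in I_\la}$. If $\sum_{i\in I_\la}[\al]_i\le1$, then they vanish and $u_\al\in\C f_\al v$.
\end{lem}
\begin{proof}
Grade $\g$ by $I_\la$. Then $[\g_0,\g_0]$ kills $v$, so $x\mapsto J(x)v$ is $[\g_0,\g_0]$-linear. On each irreducible component $\g_m\subset\n^-$, the forms $\langle J(x)v,J(y)v\rangle$ and $\langle J(x)v,C_\la J(y)v\rangle$ are therefore multiples of $(\eta(x),y)$. On the component containing $f_i$ $(i\in I_\la)$ we have $J(x)v=a_ixv$. In degree zero we have $L_{\la-\al}=0$. The lemma now follows from Propositions \ref{prop:norm} and \ref{prop:Casimir}.
\end{proof}

Apply this to $\la\in\C\vp_i$ and take the terms linear in $\la$. We obtain
\begin{equation}\label{eq:Theta2}
\Theta(\al)=\la_\al^3-\sum_i[\al]_i\la_i^3+3\sum_{D(\al)}c_{\be\ga}\la_\be\la_\ga+\sum_id_i([\al]_i)\la_i,
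\end{equation}
with constants $d_i(m)$ such that $d_i(0)=d_i(1)=0$.

\subsection{Spectral parameters}
For $i\ne k$, let $i=i_0,i_1,\dots,i_m=k$ be the path in the Dynkin diagram, and put
\begin{equation}\label{eq:delta}
\delta_{ik}=\sum_{l=1}^m\big(\la_{i_{l-1}}+\la_{i_l}-(\al_{i_{l-1}},\al_{i_l})\big).
\end{equation}

\begin{lem}\label{lem:path}
We have $E(\al)=0$ for all $\al\in\Delta^+$ if and only if \eqref{eq:quartic} holds and $a_i-a_k=\pm\frac12\delta_{ik}$ for all distinct $i,k\in I_\la$.
\end{lem}
\begin{proof}
We claim that \eqref{eq:quartic} holds identically in $\la$ when $\al$ is the sum of the simple roots on a path. In type $A$, the evaluation modules are classically irreducible and have $a_i-a_{i+1}=\frac12(\la_i+\la_{i+1}+1)$, up to a common sign. So the claim follows from Proposition \ref{prop:Casimir} in this case. In general, $D(\al)$ is indexed by the edges of the path, and the coefficient $c_{\be\ga}$ for the $l$-th edge is $c_l=-(\al_{i_{l-1}},\al_{i_l})$. By \eqref{eq:Theta2}, both sides of \eqref{eq:quartic} are universal polynomials in the $\la_{i_l}$ and $c_l$. When the $c_l$ are positive integers, their values are those in type $A$ after subdividing the $l$-th edge into $c_l$ edges, with $\la_j=0$ at the new nodes. Hence the two polynomials are equal.

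By the claim and induction on the length of the path, the vanishing of $E$ on these roots is equivalent to $4(a_i-a_k)^2=\delta_{ik}^2$ for all distinct $i,k\in I_\la$. Under this condition $E=0$ is the same as \eqref{eq:quartic}.
\end{proof}

\section{Criterion for classical irreducibility}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\la\in\h^*$ and $a\in\C^{I_\la}$.
\begin{itemize}
\item[(I)] If $a$ is constant, then $L(\la,a)$ is classically irreducible if and only if $\Theta(\al)=0$ for all $\al\in\Delta^+$.
\item[(II)] If $a$ is not constant, then $L(\la,a)$ is classically irreducible if and only if \eqref{eq:quartic} holds and $a_i-a_k=\pm\frac12\delta_{ik}$ for all distinct $i,k\in I_\la$.
\end{itemize}
\end{thm}

\begin{cor}
An extension of $L(\la)$ to $Y(\g)$, if it exists, is unique up to the automorphisms $J(x)\mapsto\pm J(x)+cx$.
\end{cor}
\begin{proof}
For any extension we have $C_\la=0$, and hence $E=0$. By Lemma \ref{lem:path}, $\la$ determines all the $(a_i-a_k)^2$, and so it determines $a$ up to $a\mapsto\pm a+c$.
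\end{proof}

The proof of Theorem \ref{thm:main} occupies the remainder of this section.

\subsection{Minimal bad roots}
Consider the $\g$-submodules
\[
L'=U(\g)v,\qquad L''=L'+J(\g)L'=L'+\sum_{\al\in\Delta^+}U(\n^-)u_\al .
\]
We call $\al\in\Delta^+$ {\em good} if $u_\al\in L'$, and {\em bad} otherwise. This notion does not change when a constant is added to $a$. Simple roots are good. If all roots are good, then $L'$ is stable under $Y$. In that case $L=L'$ is a highest weight $\g$-module with a non-degenerate contravariant form. Thus {\em $L$ is classically irreducible if and only if all roots are good.}

\begin{lem}\label{lem:second}
Let $\al\in\Delta^+$ and $x\in\g$ with $J(x)v\in L'$. If $[x,f_\al]\in\C[f_\be,f_\ga]$ for some good roots $\be,\ga$, then $J(x)u_\al\in L''$.
\end{lem}
\begin{proof}
By \eqref{eq:JJ}, we have
\[
J_2([f_\be,f_\ga])v\equiv J(f_\be)u_\ga-J(f_\ga)u_\be,\qquad
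J(x)u_\al\equiv J(f_\al)J(x)v+J_2([x,f_\al])v
\]
modulo $L'$. The first vector lies in $L''$, and hence so does the second.
\end{proof}

\begin{lem}\label{lem:minimal}
Let $\al$ be a minimal bad root.
\begin{itemize}
\item[(1)] We have $L_\mu=L'_\mu$ for $\mu>\la-\al$, and $L_{\la-\al}=L'_{\la-\al}\oplus\C u_\al$.
\item[(2)] If $(\nu,\al_i)=0$ for all $i\in\supp\al$, then $u_\be=0$ for all positive roots $\be<\al$, and $N(\al)\ne0$.
\end{itemize}
\end{lem}
\begin{proof}
(1) The statement is clear with $L''$ in place of $L$. Since $\al$ is a sum of two good roots, Lemma \ref{lem:second} gives $J(\h)u_\al\in L''$. Therefore $L''+\sum_{\mu\not\ge\la-\al}L_\mu$ is stable under $\n^-$, $J(\h)$ and $U(\g)_0$. By Section \ref{subsec:modules}, it is equal to $L$.

(2) Let $\be\le\al$, and suppose that $u_\ga=0$ for all $\ga<\be$. Then $e_iu_\be=0$ for all $i$, so $u_\be$ is orthogonal to $L'$. If $\be<\al$, then $u_\be=0$ by (1). If $\be=\al$, then $N(\al)\ne0$ by (1), because $u_\al\ne0$.
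\end{proof}

\subsection{A symmetric tensor attached to a minimal bad root}\label{subsec:tensor}
In this subsection we assume that $E(\be)=0$ for all $\be\in\Delta^+$. Then the form $\langle\,\cdot\,,C_\la\,\cdot\,\rangle$ vanishes on $\C v+J(\g)v$. This subspace is stable under $\n^+$, and it generates $L''$ under $\n^-$. Hence
\begin{equation}\label{eq:orth}
\langle L'',C_\la L''\rangle=0 .
\end{equation}

Let $\al$ be a minimal bad root. By \eqref{eq:orth} and Lemma \ref{lem:minimal},
\begin{equation}\label{eq:Czero}
C_\la L_\mu=0\qquad(\mu\ge\la-\al).
\end{equation}
Let $\pi$ be the linear function on $L$ with $\pi(u_\al)=1$ which vanishes on $L'$ and on $L_\mu$ for $\mu\ne\la-\al$. It vanishes on $\n^-L$, and $\pi=\langle w,\cdot\,\rangle$ for some $w\in L'+\C u_\al$. Replacing $J(x)$ by $J(x)-cx$ replaces $J_2(x)$ by $J_2(x)-2cJ(x)+c^2x$. So there is a unique shift of $a$ after which
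\begin{equation}\label{eq:normal}
\pi(J_2(f_\al)v)=0,
\end{equation}
and we make this shift. Then $\pi$ vanishes on $J_2(\g)L'=U(\n^-)J_2(\g)v$.

Let $K\supset\supp\al$ be a connected subdiagram. Let $\mf l\subset\g$ be the corresponding simple Lie algebra, and define $C_{\mf l}$ and $\Omega_{\mf l}$ by the restriction of the invariant form. We define a linear function on $\mf l\ot\mf l$ by
\[
B(x\ot y)=\pi\big(J(x)J(y)v\big).
\]

\begin{lem}\label{lem:B}
For $x,y\in\mf l$, the following hold.
\begin{itemize}
\item[(1)] $B$ is symmetric, $B(x\ot y)=0$ if $y\in\n^+$, and $B(f_\al\ot y)=(\nu,y)$ if $y\in\h$.
\item[(2)] $B\Omega_{\mf l}(x\ot y)=0$ if $x,y\in\n^-\oplus\h$.
\item[(3)] $B\Omega_{\mf l}(e_\ga\ot f_{\al+\ga})=0$ if $\ga$ and $\al+\ga$ are positive roots of $\mf l$ such that $\ga$ is good and $\al+\ga$ is a sum of two good roots.
\end{itemize}
\end{lem}
\begin{proof}
Consider the $\mf l$-linear map
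\[
\phi:\mf l\ot\mf l\ot U(\mf l)v\longrightarrow L,\qquad x\ot y\ot m\longmapsto J(x)J(y)m .
\]
By \eqref{eq:JJ} and \eqref{eq:normal}, $\pi\phi$ is symmetric in the first two factors. This gives (1).

Let $C_{123}$, $C_{23}$, $C_{13}$, $C_3$ denote the actions of $C_{\mf l}$ on the indicated factors. Then
\[
C_{123}-C_3=(C_{23}-C_3)+(C_{13}-C_3)+2\,\Omega_{\mf l}\ot1 .
\]
On the weight spaces $L_{\la-\be}$ with $\be$ in the root lattice of $\mf l$, the operators $C_{\mf l}$ and $C$ differ by one and the same constant. Apply the identity to $x\ot y\ot v$, and then apply $\pi\phi$. The left-hand side gives zero by \eqref{eq:Czero}. By the symmetry of $\pi\phi$, we get
\[
-2B\Omega_{\mf l}(x\ot y)=\pi\big(J(x)C_\la J(y)v\big)+\pi\big(J(y)C_\la J(x)v\big).
\]
We may assume that $x,y$ are weight vectors whose weights add up to $-\al$. In case (2), both terms vanish by \eqref{eq:Czero}. In case (3), the second term is zero, and the first is $\langle J(f_\ga)w,C_\la u_{\al+\ga}\rangle$. This vanishes by \eqref{eq:orth}, since $J(f_\ga)w\in L''$ by Lemma \ref{lem:second}.
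\end{proof}

For $\{\be,\ga\}\in D(\al)$, define $t_\be=-t_\ga$ by $B(f_\be\ot f_\ga)=t_\be\,(e_\al,[f_\be,f_\ga])$. For $h\in\h\cap\mf l$, Lemma \ref{lem:B}(1) gives $B\Omega_{\mf l}(h\ot f_\al)=\sum_{\be\le\al}(\be,h)B(f_\be\ot[e_\be,f_\al])$. So Lemma \ref{lem:B}(2) yields
\begin{equation}\label{eq:Cartan}
(\nu,\al)\,\al+\sum_{\{\be,\ga\}\in D(\al)}c_{\be\ga}\,t_\be\,(\be-\ga)=0 .
\end{equation}
Suppose next that all the $t_\be$ vanish. Let $x,y\in\mf l$ be root vectors of weights $-\be,-\ga$, where $\be,\ga$ are roots of any sign with $\be+\ga=\al$. Then only the two terms of $\Omega_{\mf l}(x\ot y)$ with a factor in $\h$ contribute, and we get
\begin{equation}\label{eq:pair}
B\Omega_{\mf l}(x\ot y)=(\nu,\be-\ga)\,(e_\al,[x,y]).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
(I) We may assume that $a=0$, so that $N=-\frac1{12}\Theta$. If $L$ is classically irreducible, then by induction on the height each $u_\al$ is killed by $\n^+$, and hence is zero. So $\Theta=0$. The converse follows from Lemma \ref{lem:minimal}(2).

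(II) The conditions are necessary by Proposition \ref{prop:Casimir} and Lemma \ref{lem:path}. Conversely, suppose that $E=0$, that $a$ is not constant, and that there is a bad root. We say that $a$ is constant on a subdiagram if it is constant on its intersection with $I_\la$. Choose a minimal connected subdiagram $K$ which contains the support of a bad root and on which $a$ is not constant. Let $\mf l$ be its Lie algebra. Until the end of the proof, all roots are roots of $\mf l$ and $\theta$ is its highest root. We call a root {\em full} if its support is $K$. Note that, for any shift of $a$,
\begin{equation}\label{eq:nonzero}
\text{$\nu$ does not vanish on $\h\cap\mf l$.}
\end{equation}

{\em Step 1. A full minimal bad root $\al$ is not thin. If $\mf l$ is of type $G_2$, then $\al=\theta$.}

Suppose otherwise. If $\al$ is thin, then $D(\al)$ is indexed by the edges of $K$. In type $G_2$, $D(\al)$ has one element. In both cases $\al$ and the vectors $\be-\ga$ for $\{\be,\ga\}\in D(\al)$ form a basis of $\h\cap\mf l$. By \eqref{eq:Cartan}, we have $(\nu,\al)=0$ and all $t_\be=0$. By \eqref{eq:pair} and Lemma \ref{lem:B}(2), we have $(\nu,\be-\ga)=0$. This contradicts \eqref{eq:nonzero}.

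\smallskip
{\em Step 2. Every bad root is full.}

Suppose otherwise. Choose a minimal bad root $\al$ which is not full, and take it thin if possible. Put $K'=\supp\al$. It meets $I_\la$ by Lemma \ref{lem:degree}. By the minimality of $K$, $a$ is constant on $K'$, and we shift this constant to $0$. Lemma \ref{lem:minimal}(2) gives $u_\be=0$ for $\be<\al$. Hence $J_2(f_\al)v\in L'$ by \eqref{eq:JJ}. So \eqref{eq:normal} holds and all the $t_\be$ vanish.

Let $j\in K$ be a node nearest to $K'$ with $(\nu,\al_j)\ne0$. By minimality, $K\setminus K'$ is a path which ends at $j$ and is attached to a node $i\in K'$. Moreover $j$ is the only node of $K$ with $(\nu,\al_j)\ne0$. Let $\ga$ be the sum of the simple roots in $K\setminus K'$. Then $\al+\ga$ is a root, and \eqref{eq:pair} gives
\begin{equation}\label{eq:step2}
B\Omega_{\mf l}(e_\ga\ot f_{\al+\ga})=-2(\nu,\al_j)\,(e_\al,[e_\ga,f_{\al+\ga}])\ne0 .
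\end{equation}

A root which is not full and has coefficient $1$ at $j$ is good. Indeed, if its support meets $I_\la$ only in $j$, then Lemma \ref{lem:degree} applies. Otherwise $a$ is not constant on its support, and we use the minimality of $K$. In particular, $\ga$ is good.

We claim that there is $\{\be,\be'\}\in D(\al)$ such that $i\in\supp\be$ and the root $\be+\ga$ is good. If $\al$ is not the highest root of a diagram of type $C_m$ $(m\ge2)$, then Lemma \ref{lem:roots} for $K'$ gives $\{\be,\be'\}\in D(\al)$ with both supports smaller than $K'$. One of the supports contains $i$, and the claim follows from the previous paragraph. In the remaining case $\al$ is not thin. So all thin roots are good, by the choice of $\al$ and Step 1. We then take for $\be$ the sum of the simple roots in $K'$.

Since $\be'<\al$ is good, $\al+\ga=(\be+\ga)+\be'$ is a sum of two good roots. Now \eqref{eq:step2} contradicts Lemma \ref{lem:B}(3).

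\smallskip
{\em Step 3. Conclusion.}

Let $\al$ be a minimal bad root. It is full, and all roots which are not full are good. The operator $\Omega_{\mf l}$ is invertible on $S^2\mf l$. Indeed, in the normalization $(\theta,\theta)=2$ its eigenvalues other than $2$ and $-2h^\vee$ are among
\[
\begin{array}{c|c|c|c}
\mf{sl}_m & \mf{so}_m\ (m\ge5) & \mf{sp}_{2m} & \text{exceptional}\\ \hline
-2,\ -m & -4,\ 4-m & -1,\ -m-2 & -2-h^\vee/3
\end{array}
\]
where $h^\vee$ now refers to $\mf l$ (see for example \cite{LM}). We have $B\ne0$ by \eqref{eq:nonzero}, and hence $B\Omega_{\mf l}\ne0$. By Lemma \ref{lem:B}(2), we have $B\Omega_{\mf l}(e_\ga\ot f_{\al+\ga})\ne0$ for some positive root $\ga$. By Step 1, $\mf l$ is not of type $G_2$.

If the conclusion of Lemma \ref{lem:roots} holds for $\al+\ga$, then $\ga$ is not full and $\al+\ga$ is a sum of two roots which are not full. This contradicts Lemma \ref{lem:B}(3). So $\mf l$ is of type $C_m$, $E_8$ or $F_4$, and the only possible $\ga$ is $\theta-\al$. Regarding $B$ as an element of $S^2\mf l$ by the invariant form, we obtain
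\[
B\in\C\,\Omega_{\mf l}^{-1}\big([f_\theta,e_\al]\cdot e_\theta\big).
\]

Let $\mf l=\bigoplus_{k=-2}^2\mf l_k$ be the grading by $\theta^\vee$, so that $e_\al\in\mf l_1$. Put $\mf m=[\mf l_0,\mf l_0]$. In the three cases $\mf m$ is simple of type $C_{m-1}$, $E_7$, $C_3$, and $\mf l_1$ is a fundamental $\mf m$-module. Hence $\mf l_1$ occurs exactly once in $\mf m\ot\mf l_1$. The map $x\mapsto\Omega_{\mf l}^{-1}([f_\theta,x]\cdot e_\theta)$ on $\mf l_1$ is $\mf m$-linear. Taking its component in $\mf m\cdot\mf l_1$, we find $t\in\C$ such that
\[
B(z\ot y)=t\,(e_\al,[z,y])\qquad(z\in\mf m,\ y\in\mf l_{-1}).
\]
Each pair $\{\be,\be'\}\in D(\al)$ contains exactly one root of $\mf m$, say $\be$, and $t_\be=t$. By \eqref{eq:Cartan}, $t\sum c_{\be\be'}\be$ is a multiple of $\al$. The sum is non-zero and orthogonal to $\theta$, while $(\al,\theta)\neq0$. So $t=0$. Then $\nu$ vanishes on $\h\cap\mf m$ by Lemma \ref{lem:B}(1), and $(\nu,\al)=0$ by \eqref{eq:Cartan}. This contradicts \eqref{eq:nonzero}, and the theorem is proved.
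\qed

\section{Explicit solutions}\label{sec:solutions}

\subsection{Weights supported on one node}
Let $\la\in\C\vp_r$ and $s=\la_r$. Only case (I) can occur. If $[\theta]_r=1$, then $\Theta=0$ by Lemma \ref{lem:degree}, and $L(\la)$ extends for every $s\in\C$. If $[\theta]_r=2$, then by \eqref{eq:Theta2} we may write
\begin{equation}\label{eq:pp}
\Theta(\al)=6s(s+p)(s+p')\quad\text{for $[\al]_r=2$},\qquad 2(p+p')=b .
\end{equation}
Here $b$ is the sum of $c_{\be\ga}$ over the pairs in $D(\al)$ with $[\be]_r=[\ga]_r=1$. So $L(\la)$ extends exactly for $s=0,-p,-p'$.

\begin{prop}\label{prop:exceptional}
In the exceptional types, $L(s\theta)$ with $s\ne0$ extends if and only if $-s$ is one of the numbers $p,p'$ below.
\[
\begin{array}{c|ccccc}
 & E_6&E_7&E_8&F_4&G_2\\ \hline
p,\ p' & 2,\ 3&3,\ 5&5,\ 9&3/2,\ 2&1/3,\ 2/3
\end{array}
\]
\end{prop}
\begin{proof}
Grade $\g$ by $\theta$, and put $\mf m=[\g_0,\g_0]$. Then $\dim\g_1=2b$. Define $\kappa$ by $\operatorname{tr}_{\g_1}(xy)=\kappa(x,y)$ for $x,y\in\mf m$. The function $\tau$ is equal to $\kappa s$, $s$, $0$ on the roots of degree $0,1,2$. Also
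\[
\sigma(\al)=s\big(\kappa(\bar\al,\bar\al)+(\tfrac b2+2)(\al,\theta)^2\big),
\]
where $\bar\al$ is the projection of $\al$ to $\theta^\perp$. Since $\Theta$ vanishes in degree one, we have $\Theta(\theta)=\widetilde\Theta(\theta)-\frac1b\sum_{(\be,\theta)=1}\widetilde\Theta(\be)$. This gives
\[
\Theta(\theta)=6s^3+3bs^2+\Big(\frac{\kappa^2\dim\mf m}{2b}-\frac{5b}2-2\Big)s .
\]
In the order of the table, $(b,\kappa,\dim\mf m)$ is $(10,6,35)$, $(16,8,66)$, $(28,12,133)$, $(7,5,21)$ and $(2,\frac{10}3,3)$.
\end{proof}

\subsection{Weights supported on two nodes}

\begin{prop}\label{prop:two}
The module $L(\la)$ extends for every $\la$ in the following sets:
\begin{itemize}
\item[(1)] $\C\vp_j+\C\vp_r$, where $[\theta]_j=[\theta]_r=1$;
\item[(2)] $\C\vp_1+\vp_n$ in type $B_n$, and $\vp_r+\C\vp_n$ $(r<n)$ in type $C_n$;
\item[(3)] $\C\vp_1-2\vp_2$ in type $E_6$, and $-3\vp_1+\C\vp_7$ in type $E_7$.
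\end{itemize}
In type $C_n$, the module $L(\vp_j+\vp_r)$ does not extend for $j<r<n$.
\end{prop}
\begin{proof}
Let $I_\la\subset\{j,r\}$, $t=\la_j$ and $s=\la_r$. Write $\delta=\delta_{jr}=s+t+e$, where $e$ depends only on the path. By Lemma \ref{lem:degree}, we may index $\Theta$ and $Q$ by $([\al]_j,[\al]_r)$. The sum of the simple roots on the path gives $\Theta_{11}=3st\delta$ and $Q_{11}=3st\delta^2$. This proves (1), where (I) holds if $st\delta=0$ and (II) holds otherwise.

Let $[\theta]_r=2$, and let $p,p',b$ be as in \eqref{eq:pp}. For a root of degree $(1,2)$, let $b'$ be the sum of $c_{\be\ga}$ over its decompositions of degrees $(1,0)+(0,2)$. By \eqref{eq:Theta2} and \eqref{eq:Q},
\begin{equation}\label{eq:12}
\begin{split}
\Theta_{12}&=6s\big((s+t+p)(s+t+p')+b't\big),\\
Q_{12}&=(t+2s+b+b')\Theta_{12}-b\,\Theta_{11}-b'\Theta_{02}.
\end{split}
\end{equation}
Now take $s=-p$ and put $\varepsilon=p'+b'-e$. Then $\Theta$ and $Q$ vanish in degree $(0,2)$, and
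\[
\Theta_{12}=6st(\delta+\varepsilon),\qquad Q_{12}-6st\delta^2=6st\,\varepsilon\,(2\delta+\varepsilon+b/2).
\]
In types $B_n$ and $C_n$ with $\al_r$ short, $s=\frac12$ is a root of \eqref{eq:pp} by \eqref{eq:Drinfeld}. So the constants are as follows.
\[
\begin{array}{c|c|c|c|c|c}
 &(j,r)&p&p'&b'&e\\ \hline
B_n&(1,n)&-1/2&1&n-2&n-1\\
C_n&(n,r)&-1/2&(n-r+1)/2&0&(n-r+1)/2\\
E_6&(1,2)&2&3&0&3\\
E_7&(7,1)&3&5&0&5\\
C_n&j<r<n&-1/2&(n-r+1)/2&(r-j+1)/2&(r-j)/2
\end{array}
\]
In the first four rows we have $[\theta]_j=1$ and $\varepsilon=0$. So (I) holds if $st\delta=0$, and (II) holds otherwise. In the last row with $s=t=\frac12$, we have $\Theta_{11}\ne0$ and $\varepsilon>0$. So both (I) and (II) fail.
\end{proof}

\subsection{Finite-dimensional modules}

\begin{thm}\label{thm:finite}
A finite-dimensional module $L(\la)$ extends to $Y(\g)$ if and only if $\la$ appears in Table \ref{tab:finite}.
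\end{thm}
\begin{proof}
The weights in the table extend by \eqref{eq:Drinfeld} and Proposition \ref{prop:two}. Conversely, let $\la$ be dominant integral and $L(\la,a)$ classically irreducible. Then $a_i-a_k=\pm\frac12\delta_{ik}$ and $\delta_{ik}>\la_i+\la_k$. For three nodes which do not lie on a path, the numbers $\delta_{ik}$ satisfy the strict triangle inequalities. Hence $I_\la$ lies on a path. After a shift, $a$ is real and monotone along this path, and the intervals $[a_i-\la_i/2,a_i+\la_i/2]$ are disjoint.

We now use an idea from \cite{Mo}. Cut the path into two parts, and let $L_1=L(\la^1,a^1)$ and $L_2=L(\la^2,a^2)$ be the corresponding modules, with highest weight vectors $v_1,v_2$. A tensor product of fundamental modules, ordered by the real parts of the roots of their Drinfeld polynomials, is a highest weight module \cite{TG,GW}. So one of $L_1\ot L_2$ and $L_2\ot L_1$ is a highest weight module. By duality, $L(\la,a)$ is a submodule of the other, say of $L_1\ot L_2$. The projection onto $(L_1/U(\g)v_1)\ot L_2$ kills $U(\g)(v_1\ot v_2)$, and it sends $u_\al$ to the class of $J(f_\al)v_1\ot v_2$. Thus all roots are good for $L_1$, and similarly for $L_2$. It follows that the part of $\la$ supported on any set of consecutive nodes of $I_\la$ extends.

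By the known decomposition of Kirillov--Reshetikhin modules \cite{Ch01,H}, $L(k\vp_r)$ with $k>0$ extends only under \eqref{eq:Drinfeld}. Together with the condition that $I_\la$ lies on a path and the last statement of Proposition \ref{prop:two}, this leaves only the weights in Table \ref{tab:finite}.
\end{proof}

\subsection{Types $C_2$ and $G_2$}

\begin{ex}\label{ex:C2}{\rm
In type $C_2$, let $\la=k\vp_1+l\vp_2$ with $k,l\in\C$, so that $s=k/2$ and $t=l$. By \eqref{eq:12}, equation \eqref{eq:quartic} becomes
\[
k(k-1)(k+2l+1)(k+2l+2)=0 .
\]
Among its solutions with $st\delta=0$, only $\la=-\vp_1$ has $\Theta\ne0$. So $L(\la)$ extends exactly when $\la$ lies on one of these four lines and $\la\ne-\vp_1$.}
\end{ex}

\begin{ex}{\rm
In type $G_2$, let $\la=3s\vp_1+t\vp_2$, where $\al_1$ is short. The constants in \eqref{eq:Theta2} are $d_1(2)=-2$, $d_1(3)=-\frac{14}3$ and $d_2(2)=\frac43$. Equation \eqref{eq:quartic} for $2\al_1+\al_2$ is
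\[
s(3s-1)(s+t+1)(3s+3t+2)=0 .
\]
On each of these lines, the roots $3\al_1+\al_2$ and $3\al_1+2\al_2$ give equations in one variable. Solving them, and imposing (I) when $st(s+t+1)=0$, we find that $L(\la)$ extends exactly for
\begin{gather*}
0,\qquad\vp_1,\qquad-\tfrac13\vp_2,\qquad-\tfrac23\vp_2,\qquad\vp_1-\tfrac23\vp_2,\\
\vp_1-\tfrac43\vp_2,\qquad\vp_1-2\vp_2,\qquad2\vp_1-\tfrac43\vp_2,\qquad2\vp_1-\tfrac53\vp_2 .
\end{gather*}}
\end{ex}

\section{Quantum affine algebras}\label{sec:quantum}

Let $\mathbf k$ be the algebraic closure of $\C(\!(\hbar)\!)$, and put $q^c=e^{c\hbar/2}$ for $c\in\C$. We consider $U_q(\g)\subset U_q(\widehat\g)$ over $\mathbf k$, with $q_i=q^{(\al_i,\al_i)/2}$. For $\la\in\h^*$, let $L_q(\la)$ be the irreducible $U_q(\g)$-module with a highest weight vector on which $k_i$ acts by $q^{\la_i}$.

\begin{thm}\label{thm:quantum}
For $\la\in\h^*$, the module $L_q(\la)$ extends to $U_q(\widehat\g)$ if and only if $L(\la)$ extends to $Y(\g)$.
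\end{thm}
\begin{proof}
The modules $L_q(\la)$ and $L(\la)$ have the same character, since $U_\hbar(\g)\cong U(\g)[[\hbar]]$ by an isomorphism which is the identity on $\h$ \cite{D90}.

Gautam and Toledano Laredo \cite{GTL} constructed a homomorphism with dense image from the quantum loop algebra over $\C[[\hbar]]$ to the completed graded Yangian. Let a homogeneous element of degree $m$ of the graded Yangian act on $L(\la,a)\ot\mathbf k$ as $\hbar^m$ times its image in $Y$. This makes $L_q(\la,a)=L(\la,a)\ot\mathbf k$ a $U_q(\widehat\g)$-module. By density, $Y$ and $U_q(\widehat\g)$ span the same space of operators between any two weight spaces. Hence $L_q(\la,a)$ is irreducible. By the formula in \cite{GTL} for the Cartan loop generators, the zero and the pole of the $i$-th component of its highest $\ell$-weight are obtained from those of \eqref{eq:hw} by $u\mapsto e^{\hbar u}$. Comparing characters, we see that $L_q(\la,a)$ is classically irreducible if and only if $L(\la,a)$ is.

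It remains to show that an extension $M$ of $L_q(\la)$ is some $L_q(\la,a)$, up to an automorphism. By \cite[Section 3]{MY}, we may assume that $M$ has level zero and a rational highest $\ell$-weight $(\Psi_i)_{i\in I}$. The degree of $\Psi_i$ is $\dim M_{\la-\al_i}$. So $\Psi_i=1$ for $i\notin I_\la$, and $\Psi_i$ has a single pole $b_i$ for $i\in I_\la$. After rescaling the spectral parameter, it suffices to prove that $b_i/b_k\in q^\C$ whenever the path from $i$ to $k$ meets $I_\la$ only at its ends.

Suppose not. Let $\al$ be the sum of the $m$ simple roots on this path. Recall that if an $\ell$-weight vector is killed by all $x^+_{j,r}$, and the $j$-th component of its $\ell$-weight has a pole, then lowering at $j$ multiplies the $\ell$-weight by the inverse simple $\ell$-root at this pole. This creates a pole at each neighbor of $j$, in the same coset of $q^\C$. Lower along the path $l$ times starting from $i$, and $m-l$ times starting from $k$. No required pole is cancelled, since the two cosets differ. For $0\le l\le m$, we obtain $m+1$ distinct $\ell$-weights of weight $\la-\al$. But the parabolic Verma module for $I\setminus I_\la$ shows that $\dim L_q(\la)_{\la-\al}\le m$, a contradiction.
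\end{proof}

In particular, all the results of Section \ref{sec:solutions} hold for $U_q(\widehat\g)$. For $C_n^{(1)}$, the highest weights of the modules $\mathcal W_+^{(s)}$ of \cite{KO} lie on the line $\C\vp_n$. The odd part of the level one $q$-oscillator representation has highest weight $\vp_{n-1}-\frac32\vp_n$, which lies on one of the lines in Proposition \ref{prop:two}(2).

\appendix

\section{Highest weight coefficient of $\Phi$}\label{app:cubic}

Here we complete the proof of Proposition \ref{prop:norm}. We write $\equiv$ for equality of functions on $\Delta^+$ modulo linear functions, and regard $\la$ as the function $\al\mapsto\la_\al$. A sum of terms $c_{\al\be}(\cdots)$ runs over $\be\in\Delta^+$ with $\al+\be\in\Delta^+$. Evaluating $[\ad e_\al,\ad f_\al]=\ad\al$ on the positive root spaces, we get for any function $g$
\begin{multline}\label{eq:linear}
\sum_{\ga\in\Delta^+}(\al,\ga)g(\ga)=(\al,\al)g(\al)+\sum_\be c_{\al\be}\big(g(\al+\be)-g(\be)\big)\\
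+\sum_{D(\al)}c_{\be\ga}\big(g(\be)+g(\ga)\big).
\end{multline}
The left-hand side is linear in $\al$. For $g=\la$ it equals $h^\vee\la_\al$, so that $(\al,\al)+\sum_\be c_{\al\be}+\sum_{D(\al)}c_{\be\ga}=h^\vee$. For $g=\la^2$ we then obtain
\begin{equation}\label{eq:linear2}
h^\vee\la^2+2\la\tau\equiv\partial(\la^2).
\end{equation}

For a $\g$-endomorphism $T$ of $\g\ot L'$, define $T^\circ\in\operatorname{End}\g$ by $T(x\ot v)\in T^\circ x\ot v+\g\ot\n^-L'$. Since $y\ot f_\be v=f_\be(y\ot v)-[f_\be,y]\ot v$, we have
\begin{equation}\label{eq:recursion}
(T\Omega)^\circ=T^\circ\ad\la+\sum_{\be\in\Delta^+}[\ad f_\be,T^\circ]\ad e_\be .
\end{equation}
Let $T^\circ(\pm\al)$ be the eigenvalue of $T^\circ$ on the root space of $\pm\al$. Then
\[
\langle v,\Phi(e_\al,f_\al)v\rangle=-\tfrac1{24}\big((\Omega^3)^\circ(\al)-(\Omega^3)^\circ(-\al)\big).
\]

By \eqref{eq:recursion}, $\Omega^\circ=\ad\la$ and $(\Omega^2)^\circ=(\ad\la)^2+\sum_{\be\in\Delta^+}\la_\be\ad f_\be\ad e_\be$. Put $T=\Omega^2+\frac12h^\vee\Omega$. Then
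\[
T^\circ(\pm\al)=g(\al),\quad\text{where } g=\la^2+\tau+\tfrac12h^\vee\la,
\]
and on $\h$ we have $(\al,T^\circ\al)=\sigma(\al)$. Since $(\Omega^2)^\circ(\al)-(\Omega^2)^\circ(-\al)=-h^\vee\la_\al\equiv0$, we may replace $\Omega^3$ by $T\Omega$. By \eqref{eq:recursion},
\begin{align*}
(T\Omega)^\circ(\al)&=\la_\al g(\al)+\sum_\be c_{\al\be}\big(g(\al+\be)-g(\al)\big),\\
(T\Omega)^\circ(-\al)&=-\la_\al g(\al)+\sum_\be c_{\al\be}\big(g(\be)-g(\al)\big)+\sigma(\al)-(\al,\al)g(\al)\\
&\qquad+\sum_{D(\al)}c_{\be\ga}\big(g(\be)+g(\ga)-2g(\al)\big).
\end{align*}
Their difference minus the right-hand side of \eqref{eq:linear} is $2\la g+2\partial g-\sigma$. By \eqref{eq:linear2},
\[
2\la g+2\partial g-\sigma\equiv2\la^3+3\partial(\la^2)+2\partial\tau-\sigma=2\widetilde\Theta .
\]
Hence $\langle v,\Phi(e_\al,f_\al)v\rangle\equiv-\frac1{12}\widetilde\Theta(\al)$, as required.

\section{Roots of full support}\label{app:roots}

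\begin{lem}\label{lem:roots}
Let $\be$ be a positive root of full support in an irreducible root system of rank $m\ge2$, not of type $G_2$. Suppose that $\be$ is not the highest root of type $C_m$ $(m\ge2)$, $E_8$ or $F_4$. Then some coefficient of $\be$ is $1$, and $\be$ is a sum of two positive roots, neither of which has full support.
\end{lem}
\begin{proof}
Choose $(j,k)=(1,m)$ in types $A_m$, $B_m$ $(m\ge3)$, $C_m$ and $D_m$. Choose $(j,k)=(1,6)$, $(7,2)$, $(8,1)$, $(1,4)$ in types $E_6$, $E_7$, $E_8$, $F_4$, respectively. By the assumption, $[\be]_j=1$. Put $l=[\be]_k$. In each case there is a root with coefficient $0$ at $j$ and $l$ at $k$, because the highest root of the diagram with $j$ removed has the same coefficient at $k$ as $\theta$. In the grading by $\{j,k\}$, Kostant's theorem gives $\g_{(1,l)}=[\g_{(1,0)},\g_{(0,l)}]$. So $\be$ is a sum of roots of degrees $(1,0)$ and $(0,l)$.
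\end{proof}

\end{document}
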